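\documentclass[10pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\renewcommand{\Re}{\operatorname{Re}}

\title{Convexity of optimal favourable regions for planar Dirichlet eigenvalues with indefinite weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study sets $D$ of prescribed area that minimise the positive principal Dirichlet eigenvalue with weight $\kappa\1_D-\1_{\Omega\setminus D}$ in a smooth, positively curved planar domain $\Omega$. Let $0<\kappa\le1$. If $\Omega$ has two axes of symmetry, we prove that every optimal set, of every area, is smooth and strictly convex, and that its eigenfunction is strictly log-concave on it. Without symmetry, we prove that uniqueness of optimal sets implies the same conclusion. The eigenfunction need not be log-concave outside $D$, and its Hessian jumps across $\partial D$. The proof rests on two maximum principles for a part of the Hessian that does not jump. Together they show that strict log-concavity on $D$ cannot be lost along any continuous family of solutions in such domains.
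\end{abstract}

\section{Introduction}

\subsection{Problem and main conclusion}

Let $\Omega\subset\R^2$ be a bounded convex domain and let $\kappa>0$. For a measurable set $D\subset\Omega$ of positive area, let $\lambda_1(D)$ be the positive principal eigenvalue of
\begin{equation}\label{eq:eigen}
-\Delta u=\lambda m_Du\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,\qquad m_D=\kappa\1_D-\1_{\Omega\setminus D}.
\end{equation}
For $0<\delta<|\Omega|$, a set is \emph{optimal} if it attains $\Lambda_\delta=\inf_{|D|=\delta}\lambda_1(D)$. Sets are identified when they differ by a null set. In the model of Cantrell and Cosner \cite{CC}, an optimal set is the arrangement of good habitat that lets a population tolerate the largest diffusion rate.

Schneider, Schneiderov\'a and Zhang \cite{SSZ} locate optimal sets under Robin conditions as $\delta\downarrow0$. For Dirichlet conditions, Ferreri and Verzini \cite{FV} show that small optimal sets are asymptotically balls. These results leave open the shape of an optimal set whose area is not small. In a convex habitat with a lethal boundary, one expects a single convex patch.

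Chanillo, Grieser, Imai, Kurata and Ohnishi \cite{CGIKO} raised the questions of convexity and uniqueness in the form of minimising the first eigenvalue $\Lambda$ of $-\Delta+\alpha\1_{\Omega\setminus D}$. Problem \eqref{eq:eigen} corresponds to $\alpha=(1+\kappa)\lambda$ and $\Lambda=\kappa\lambda$. They proved convexity for small $\alpha$, and symmetry and star-shapedness in domains with two perpendicular axes. Further qualitative results appear in \cite{LLNP}, and planar free-boundary regularity is treated in \cite{CKT,FMP}. To our knowledge, convexity was previously available only in discs and in perturbative regimes. We prove it for every area in domains with two axes of symmetry, provided the death rate outside $D$ is at least the growth rate inside.

An optimal eigenfunction solves an equation $-\Delta u=f(u)$, but this alone does not give convex level sets \cite{HNS,Zhang}. Positive results use the structure of $f$. Examples are the torsion function \cite{ML}, the first eigenfunction \cite{BL,APP,CF}, the plasma problem \cite{Acker}, and the planar Lane--Emden equation \cite{Lin,BCDT,CLPZZ}. Here $f$ has an upward jump, and $\log u$ is in general not concave: in a large disc, $u$ outside $D$ is close to a multiple of the Bessel function $K_0$, which is log-convex in the radius.

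\subsection{Main theorem}

We call a domain \emph{regular} if it is bounded and convex, and its boundary is $C^\infty$ with positive curvature.

\begin{theorem}[Convexity of optimal regions]\label{thm:main}
Let $0<\kappa\le1$, let $\Omega\subset\R^2$ be regular, and let $0<\delta<|\Omega|$. Assume one of the following.
\begin{enumerate}[label=(\roman*)]
\item $\Omega$ has two distinct axes of symmetry.
\item For each area in $[\delta,|\Omega|)$ there is only one optimal set.
\end{enumerate}
Then every optimal set $D$ of area $\delta$ is a regular domain with $\overline D\subset\Omega$. Its principal eigenfunction $u$ has convex superlevel sets, and $D^2\log u$ is negative definite in $D$.
\end{theorem}

\begin{corollary}[Nonsmooth habitats]\label{cor:rough}
Let $0<\kappa\le1$. Every bounded convex planar domain with two distinct axes of symmetry has a convex optimal set of each area $\delta\in(0,|\Omega|)$.
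\end{corollary}

Part (i) includes the ellipse and the value $\kappa=1$ used for the Robin computations in \cite{SSZ}. It holds for all positive solutions of the optimality equation, whether or not they are minimisers. The corollary covers rectangles, rhombi and regular polygons. Part (ii) reduces convexity to uniqueness in every regular domain: as the area decreases, convexity cannot be lost before two optimal sets coexist.

The main step is Theorem~\ref{thm:persistence}, which needs neither symmetry nor minimality. It shows that a class of solutions with convex level sets is both open and closed. This is the continuity scheme of Caffarelli and Friedman \cite{CF}. Inside $D$ we use the Hessian determinant of $\log u$, as in \cite{APP,CF}. The new part is its continuation across $\partial D$, which requires two different functions.

Section~\ref{sec:setting} introduces the normalised equation and the continuous part of the Hessian. Section~\ref{sec:max} proves the persistence theorem. Section~\ref{sec:cont} connects optimal sets to solutions of large amplitude; in the symmetric case it adapts a nodal argument of Dancer \cite{Dancer} and Damascelli, Grossi and Pacella \cite{DGP}. We do not settle the case $\kappa>1$, and we do not prove the uniqueness assumed in (ii).

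\section{Variational setting and the continuous part of the Hessian}\label{sec:setting}

From now on $0<\kappa\le1$ and $\beta=1+\kappa$.

\subsection{The normalised equation}

Optimal sets exist \cite{CC}. By the bathtub principle, an optimal set lies between $\{u>t\}$ and $\{u\ge t\}$ for some $t>0$, where $u$ is its eigenfunction. Every level set of $u$ is null, since $\Delta u=0$ almost everywhere on it while $m_Du\ne0$. Dividing $u$ by $t$ and dilating $\Omega$ by $\sqrt{\Lambda_\delta}$, we obtain $D=\{u>1\}$ and
\begin{equation}\label{eq:main}
-\Delta u=f(u),\qquad f(s)=\begin{cases}\kappa s,&s>1,\\-s,&s\le1.\end{cases}
\end{equation}

A \emph{solution} on a regular domain $\Omega$ is a positive function that vanishes on $\partial\Omega$, belongs to $W^{2,p}(\Omega)$ for all $p<\infty$, and satisfies \eqref{eq:main} almost everywhere. We write $D=\{u>1\}$. The maximum principle gives $D\ne\emptyset$, and Hopf's lemma gives $\nabla u\ne0$ on $\partial\Omega$.

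Regular domains \emph{converge} if their support functions converge in $C^\infty$. Functions on them are compared through diffeomorphisms that tend smoothly to the identity. Convergence of solutions means convergence of the domains and $C^1$ convergence up to the boundary.

\subsection{The quantity $T$}

Let $F'=f$ and $F(0)=0$. Put
\[
v=|\nabla u|,\qquad E=v^2+2F(u).
\]
Thus $E=v^2-u^2$ outside $D$, and $E+\beta=v^2+\kappa u^2$ in $D$. Where $v\ne0$, let $n=\nabla u/v$, let $\tau$ be $n$ rotated by $\pi/2$, and define
\[
\partial=u_z^{-1}\partial_z=v^{-1}(\partial_n-i\partial_\tau),\qquad
T=T_1+iT_2=-D^2u(\tau,\tau)-iD^2u(n,\tau).
\]
Then $T_1/v$ is the curvature of the level line. The function $T$ is the difference between $D^2u$ and the Hessian of the one-dimensional solution with the same value and gradient. Differences of this kind, for other families of solutions, are used in \cite{GM,BCDT,CLPZZ}.

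Using $4u_{z\bar z}=-f(u)$ we have $T=2u_{zz}u_{\bar z}/u_z+f(u)/2$. Differentiation gives, in each of the two phases,
\begin{equation}\label{eq:rules}
\partial u=1,\qquad \partial E=2T,\qquad v^2\bar\partial T=\bar T\,(2T-f(u)),\qquad \Delta=v^2\partial\bar\partial-f(u)\bar\partial .
\end{equation}

\begin{lemma}[Regularity and stability of $T$]\label{lem:reg}
\begin{enumerate}[label=(\roman*)]
\item Near a point where a solution satisfies $u=1$ and $\nabla u\ne0$, the curve $\{u=1\}$ is smooth, $u$ is smooth up to it from each side, and $T$ is continuous across it.
\item Let $\Omega_k\to\Omega$ be regular. Let $u_k\in W^{2,p}$ for all $p<\infty$, with $u_k=0$ on $\partial\Omega_k$ and $-\Delta u_k=f_k(u_k)$ uniformly bounded. If $u_k\to u$ in $C^1$, then the corresponding functions $T$ converge uniformly on compact subsets of $\overline\Omega\cap\{\nabla u\ne0\}$.
\end{enumerate}
\end{lemma}

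\begin{proof}
We use the partial hodograph transform, as in \cite{KNS}. Choose smooth local coordinates $(s,y)$ with $\partial_yu\ne0$, in which the boundary, if present, is $\{y=0\}$. Write the level lines as $y=Y(s,u)$. The equation becomes
\[
a^{ij}Y_{ij}=b_0+f(u)b_1,
\]
with $Y=0$ on $\{u=0\}$ in a boundary chart. The operator is elliptic, and $a^{ij},b_0,b_1$ are smooth functions of $(s,Y,\nabla Y)$. We already know that $Y\in W^{2,p}$ for all $p$. The rough factor $f(u)$ does not depend on $s$. Difference quotients in $s$ and the $L^p$ estimates therefore bound $Y_s$, and inductively every $\partial_s^mY$, in $W^{2,p}$. These bounds use only the size of $f$. On each side of $\{u=1\}$, the equation then gives all remaining derivatives.

The function $T$ involves only derivatives of $\nabla u$ along level lines, so it is a smooth function of $(s,Y,\nabla Y,\nabla Y_s)$. This proves (i) and gives uniform H\"older bounds in (ii). The limit is identified by weak convergence of $D^2u_k$.
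\end{proof}

\section{Persistence of convexity}\label{sec:max}

For a solution $u$, define at points with $u>0$ and $v\ne0$
\begin{align}
P&=|T|^2-\frac{E+\beta}{u}\,T_1,\label{eq:P}\\
Q&=|T|^2-\frac{E+\beta u^3}{u}\,T_1-\beta(1-u)(2E+\beta u^3).\label{eq:Q}
\end{align}
They agree on $\{u=1\}$. In $D$, the matrix $-uD^2\log u$ has trace $(E+\beta)/u>0$. Its $\tau\tau$ entry is $T_1$ and its $n\tau$ entry is $T_2$. Hence
\begin{equation}\label{eq:det}
P=-u^2\det D^2\log u\qquad\text{in }D.
\end{equation}

\begin{definition}[Admissible solutions]
A solution is \emph{admissible} if $\nabla u\ne0$ on $\{u\le1\}$, $D^2\log u$ is negative definite in $D$, and $P<0$ and $Q<0$ on $\{0<u\le1\}$.
\end{definition}

An admissible solution has all the properties in Theorem~\ref{thm:main}. Indeed, $E+\beta>0$, so $P<0$ forces $T_1>0$. Since there is no critical point in $\{u\le1\}$, each set $\{u>s\}$ with $0<s\le1$ is bounded by one smooth closed curve of positive curvature. The higher superlevel sets are convex because $\log u$ is concave on the convex set $D$.

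\begin{theorem}[Persistence]\label{thm:persistence}
Let $u_k\to u$ be solutions on regular domains.
\begin{enumerate}[label=(\roman*)]
\item If $u$ is admissible, so is $u_k$ for all large $k$.
\item If every $u_k$ is admissible, so is $u$.
\end{enumerate}
\end{theorem}

We first compute $\Delta P$ and $\Delta Q$ at zeros of these functions. The proof of the theorem is in Section~\ref{sub:interface}.

\subsection{The Laplacian at a point of contact}

Fix a point in one phase, with values $u_0>0$ and $v_0\ne0$. Divide $u$ by $u_0$ and dilate the variables by $u_0/v_0$. Then $u=v=1$ at the point and $\Delta u=ju$ nearby. Here $j=u_0^2/v_0^2$ outside $D$ and $j=-\kappa u_0^2/v_0^2$ in $D$. In this computation $E$ stands for $v^2-ju^2$, and $J=1-j$.

Up to a positive constant factor, $P$ and $Q$ take the form
\[
W=|T|^2-2cT_1-e,\qquad c=\frac{E+gu^m}{2u},
\]
with the following data.
\begin{enumerate}[label=(\alph*)]
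\item For $P$: $m=0$ and $e=0$. In $D$, $g=0$; outside $D$, $g=\beta/v_0^2\ge j$. We put $h=0$.
\item For $Q$ outside $D$: $m=3$, $g=\beta u_0j$, $h=2\beta(1-u_0)j$, and
$e=(h+2g-2gu)(E+\tfrac12gu^3)$.
\end{enumerate}
Write $S=T-c$, $A=\partial T$ and $N=\bar\partial T$. At the point, \eqref{eq:rules} gives
\[
N=\bar T(2T+j),\qquad \Delta E=4|T|^2+4jT_1,\qquad \Delta T=\bar T(2A+j)+2ijT_2(2T+j).
\]
The product rule gives
\begin{align}
\partial W&=\bar SA+S\bar N-2T_1\partial c-\partial e,\label{eq:dW}\\
\tfrac12\Delta W&=\Re(\bar S\Delta T)+\tfrac12|A-\partial c|^2+\tfrac12|\bar N-\partial c|^2-|\partial c|^2-T_1\Delta c-\tfrac12\Delta e.\label{eq:ddW}
\end{align}
When $S\ne0$, we can solve \eqref{eq:dW} for $A$. Thus, locally,
\begin{equation}\label{eq:defL}
\tfrac12\Delta W=\cL+O(|\nabla W|),
\end{equation}
where $\cL$ is a smooth function of $(u,v,T)$, obtained by setting $\partial W=0$.

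We evaluate $\cL$ when $W=0$. All quantities now denote values at the point. Put
\[
s=\Re S,\qquad r^2=|S|^2=c^2+e,\qquad k=mg/2,\qquad p=J+g/2 .
\]
Then $2c=J+g$, $T_1=c+s$, and $r>0$. In both cases,
\[
\partial c=S+k,\qquad \Delta c=2gT_1+2e+c(2-j)+jk,\qquad \partial e=2hS+2d-2ck .
\]
In case (a), $d=\Delta e=0$. In case (b), $e=hp$ and
\begin{align*}
d&=c(h+\tfrac32g)+\tfrac34gh-gp,\\
\Delta e&=h\bigl(4(1+g)T_1+4e+3g+\tfrac32gj\bigr)-2g(jp+4T_1+3g).
\end{align*}
With $Y=jc+k+2(h-e)-2gT_1$, the equation $\partial W=0$ and the formula for $N$ read
\[
A=k+jS+\frac{YS+2d}{\bar S},\qquad \bar N-\partial c=2(c+h)+J\bar S-Y .
\]
Substitution in \eqref{eq:ddW} yields
\begin{equation}\label{eq:L}
\begin{aligned}
\cL={}&(2k+j)(2s^2+cs-r^2)+2j(1+g)(r^2-s^2)+2T_1(jr^2+2d)+2Y(r^2+cs)\\
&+Y^2-2JYs+J^2r^2-2Jd+\frac{2d(Ys+d)}{r^2}-2(c+h)(Y-Js)+2(c+h)^2\\
&-r^2-2ks-k^2-T_1\Delta c-\tfrac12\Delta e .
\end{aligned}
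\end{equation}
The first line is $\Re(\bar S\Delta T)$. The second is the sum of the next two terms of \eqref{eq:ddW}.

\begin{lemma}[Maximum principle for $P$]\label{lem:P}
Near a zero of $P$ in either phase, and up to the interface from either side,
\[
\Delta P\ge-C(|P|+|\nabla P|).
\]
\end{lemma}

\begin{proof}
In case (a) we have $r=c$, and \eqref{eq:L} reduces to
\[
\cL=2g^2T_1^2+jg(3T_2^2-T_1^2).
\]
This vanishes in $D$. It is nonnegative outside $D$, because $0<j\le g$. The set $\{P=0\}$ is a regular hypersurface in the variables $(u,v,T)$, since $S\ne0$ on it. Hence $\cL\ge-C|P|$ nearby, and \eqref{eq:defL} applies.
\end{proof}

\subsection{The maximum principle for $Q$}

\begin{lemma}[Strict inequality for $Q$]\label{lem:Q}
At a point where $0<u<1$, $E>0$, $T_1\ge0$, $Q=0$ and $\nabla Q=0$, one has $\Delta Q>0$.
\end{lemma}

\begin{proof}
We show that $\cL>0$ in case (b). Put $\sigma=1-p=j-g/2$. Since $\beta\le2$,
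\[
\sigma=j(1-\tfrac12\beta u_0)\ge j(1-u_0)\ge h/4 .
\]
Since $E>0$, we have $g<2p$. Set
\begin{gather*}
\gamma=\frac gp,\qquad \eta=\frac hp,\qquad \xi=\frac sp,\qquad c_0=\frac cp=\frac{2+\gamma}4,\qquad r_0^2=\frac{r^2}{p^2}=c_0^2+\eta,\\
d_0=\frac d{p^2}=\eta(\tfrac12+\gamma)+\tfrac18\gamma(3\gamma-2),\qquad q=\frac{d_0}{r_0^2},\qquad H=\frac{q^2r_0^2}{\gamma}.
\end{gather*}
The following elementary bounds hold; the lower bound for $\xi$ expresses $T_1\ge0$:
\[
0<\gamma<2,\quad \tfrac12\le c_0\le1,\quad c_0\le r_0\le c_0+\eta,\quad -c_0\le\xi\le r_0,\quad q\le\tfrac12+\gamma,\quad d_0\ge-\gamma/4 .
\]
Expand \eqref{eq:L} in powers of $s$. In the coefficient of $s$, use the identity $qp(2c+4h)=4d-qgc$. Then use $p+\sigma=1$ to make the result homogeneous in $(p,\sigma)$. This gives
\begin{equation}\label{eq:split}
\cL=pg\,(p^2L_0+p\sigma L_1+\sigma^2L_2),
\end{equation}
where, with $a=\frac12+\frac{11}8\gamma+\frac3{16}\gamma^2+\frac3{16}\gamma^3$,
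\begin{align*}
L_0&=(6-4q)\xi^2+\bigl(2\eta+\tfrac34(2-\gamma)q-\tfrac34\gamma(1-\gamma)\bigr)\xi+a-\tfrac92\eta+\tfrac{21}8\gamma\eta+2H,\\
L_1&=(2-4q)\xi^2+\bigl(4\eta+(4-\gamma)q-5c_0\bigr)\xi+\tfrac{13}4+\tfrac{19}4\gamma-\tfrac7{16}\gamma^2-\tfrac74\eta+\tfrac58\gamma\eta+\frac{2\eta^2}\gamma+4H,\\
L_2&=\bigl(4\eta+(3-c_0)q+\tfrac32(\gamma-1)\bigr)\xi+\tfrac94+\tfrac{29}8\gamma+\tfrac34\eta+\frac{2\eta^2}\gamma+2H .
\end{align*}
Since $\sigma\ge p\eta/4$, it suffices to prove $L_2\ge0$, $L_1\ge0$ and $L_0+\frac\eta4L_1>0$.

\emph{Step 1: $L_2\ge0$.}
We have $2H+(3-c_0)q\xi\ge2q^2r_0^2/\gamma-\frac52|q|r_0\ge-\frac{25}{32}\gamma$. The remaining terms containing $\xi$ are at least $-4\eta-\frac32\gamma-\frac32$, because $-1\le\xi\le1+\eta$. Hence
\[
L_2\ge\tfrac34+\tfrac{43}{32}\gamma-\tfrac{13}4\eta+2\eta^2/\gamma>0,
\]
since $(13/4)^2<43/4$.

\emph{Step 2: bounds for $L_1$.} We claim that
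\begin{equation}\label{eq:L1}
L_1\ge0,\qquad L_1\ge\tfrac{13}4+\frac{2-\gamma}{2\gamma}\,\eta^2-5\xi_+ .
\end{equation}
First, $4H\ge2q^2\xi^2$, so $(2-4q)\xi^2+4H\ge0$.

Suppose $\xi\le0$. From $q\le\frac12+\gamma$ we obtain $(4-\gamma)q-5c_0\le-\frac12+\frac94\gamma-\gamma^2\le\gamma$. The term linear in $\xi$ is therefore at least $-(4\eta+\gamma)c_0$, and
\[
L_1\ge\tfrac{13}4+\gamma(\tfrac{17}4-\tfrac{11}{16}\gamma)-\eta(\tfrac{15}4+\tfrac38\gamma)+2\eta^2/\gamma .
\]
This implies \eqref{eq:L1}, because $(2+\gamma)(\frac{17}2-\frac{11}8\gamma)\ge(\frac{15}4+\frac38\gamma)^2$ on $[0,2]$. The difference of the two sides is concave, so it is enough to check the endpoints.

Suppose $\xi\ge0$. Then $q\xi\ge-\gamma/2$. Using also $\eta^2/\gamma-\frac74\eta\ge-\frac{49}{64}\gamma$, we find
\[
L_1\ge\tfrac{13}4+\gamma+\eta^2/\gamma-(5c_0-4\eta)\xi .
\]
This gives the second bound in \eqref{eq:L1}. The first follows from
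\[
(5c_0-4\eta)_+(c_0+\eta)\le\tfrac{81}{16}c_0^2\le\tfrac{13}4+\gamma .
\]

\emph{Step 3: removal of $q$.}
For any real $\theta$,
\[
2H=\frac{4\theta d_0-2\theta^2r_0^2}{\gamma}+\frac{2r_0^2}{\gamma}(q-\theta)^2 .
\]
Completing the square, and using $|\xi|\le r_0$ and $c_0\le r_0$, we have
\[
\frac{2r_0^2}\gamma(q-\theta)^2+(q-\theta)\xi\bigl(\tfrac34(2-\gamma)-4\xi\bigr)\ge-\omega\xi^2,
\qquad \omega=\frac\gamma8\Bigl(\frac{14+\gamma}{2+\gamma}\Bigr)^2 .
\]
The function $\omega$ increases on $[0,2]$, with $\omega(\frac12)<\frac{17}8$ and $\omega(2)=4$. Put
\[
K=6-4\theta-\omega,\qquad \ell=\tfrac34\bigl((2-\gamma)\theta-\gamma(1-\gamma)\bigr).
\]
Together with \eqref{eq:L1}, these relations give
\begin{equation}\label{eq:red}
L_0+\tfrac\eta4L_1\ge K\xi^2+\ell\xi-2\eta\xi_-+a+\bigl(\tfrac{21}8\gamma-\tfrac{59}{16}\bigr)\eta+\frac{2-\gamma}{8\gamma}\eta^3+\frac{4\theta d_0-2\theta^2r_0^2}\gamma ,
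\end{equation}
where $\xi_-=\max\{-\xi,0\}$.

\emph{Step 4: the range $\gamma\ge\frac12$.}
Take $\theta=\frac12$. Then $K\ge0$ and $\ell=\frac34(1-\frac32\gamma+\gamma^2)>0$. The terms containing $\xi$ are at least $-(2\eta+\ell)c_0$. Thus \eqref{eq:red} is bounded below by
\[
\Bigl(-\frac12-\frac1{8\gamma}+\frac{79}{32}\gamma+\frac3{32}\gamma^2\Bigr)+\Bigl(\frac{17}8\gamma+\frac1{2\gamma}-\frac{43}{16}\Bigr)\eta+\frac{2-\gamma}{8\gamma}\eta^3 .
\]
The first bracket is increasing and exceeds $\frac12$ at $\gamma=\frac12$. The second is at least $-\frac12(2-\gamma)$, since $\frac{13}8\gamma+\frac1{2\gamma}\ge\frac12\sqrt{13}>\frac{27}{16}$. Finally,
\[
(2-\gamma)\Bigl(\frac{\eta^3}{8\gamma}-\frac\eta2\Bigr)\ge-\frac{2}{3\sqrt3}(2-\gamma)\sqrt\gamma>-\frac12 .
\]
Hence \eqref{eq:red} is positive.

\emph{Step 5: the range $\gamma\le\frac12$.}
Take $\theta=2\gamma/(1+2\gamma)$. Then $K\ge\frac{15}8$ and
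\[
\ell=\frac{3\gamma(3-3\gamma+2\gamma^2)}{4(1+2\gamma)}\in[0,\tfrac38].
\]
The terms containing $\xi$ are at least $-\frac2{15}(2\eta+\frac38)^2\ge-\frac{32}{45}\eta^2-\frac3{40}$. The coefficient of $\eta$ in the rest of \eqref{eq:red} is
\[
\frac5{16}+\frac{21}8\gamma-\frac{8\gamma}{(1+2\gamma)^2}\ge-\frac1{16};
\]
this inequality is equivalent to $3-31\gamma+96\gamma^2+84\gamma^3\ge0$, whose quadratic part has negative discriminant. Since $\eta\le\eta^2+\frac14$, the terms containing $\xi$ or $\eta$ add up to at least
\[
\frac{3\eta^3}{16\gamma}-\frac79\eta^2-\frac1{10}\ge-2\gamma^2-\frac1{10}.
\]
The remaining terms are $a+\gamma(3\gamma-2)/(1+2\gamma)-\gamma(2+\gamma)^2/(2(1+2\gamma)^2)$. Discard the cubic term of $a$ and multiply the total by $(1+2\gamma)^2$. The result is
\[
\Bigl(\frac25-\frac{41}{40}\gamma+\frac{183}{80}\gamma^2\Bigr)+\frac{\gamma^3}4(15-29\gamma).
\]
Both summands are positive for $0<\gamma\le\frac12$. This completes the proof.
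\end{proof}

\subsection{Contact at the interface}\label{sub:interface}

\begin{proof}[Proof of Theorem~\ref{thm:persistence}]
On the boundary of a regular domain, $E=v^2>0$ and $T_1>0$. Thus $uP$ and $uQ$ extend continuously to the boundary with negative values. By Lemma~\ref{lem:reg}, $(u_k,v_k,T_k)$ converge uniformly near $\{u\le1\}$. The convergence is smooth on compact subsets of $D$. Together with \eqref{eq:det}, this proves (i).

We prove (ii) in three steps.

\emph{Step 1: the weak inequalities.}
The superlevel sets of $u$ are convex, and $\log u$ is concave in $D$. Let $0<u(x)\le1$. By convexity, $u\le u(x)$ on one side of a line through $x$. There $\Delta u=u>0$, so Hopf's lemma gives $\nabla u(x)\ne0$. Lemma~\ref{lem:reg} now applies, and
\[
P\le0,\qquad Q\le0,\qquad T_1\ge0\qquad\text{on }\{0<u\le1\}.
\]
Since $\partial_nE=2vT_1\ge0$, the function $E$ does not increase along descending gradient lines. These end on $\partial\Omega$, where $E>0$. Therefore
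\begin{equation}\label{eq:Epos}
E>0\quad\text{on }\{u\le1\},\qquad\text{and in particular}\quad v>1\quad\text{on }\partial D .
\end{equation}

\emph{Step 2: strictness in each phase.}
In $D$, the convex function $w=-\log u$ solves $\Delta w=|\nabla w|^2+\kappa$. By the constant rank theorem \cite{CF,KL}, $D^2w$ has constant rank. We have $w=0$ on $\partial D$ and $w<0$ inside, so $\nabla w(D)$ contains a neighbourhood of the origin. The rank is therefore two, and $P<0$ in $D$.

The ring $\{0<u<1\}$ is connected, and $P<0$ near $\partial\Omega$. Lemma~\ref{lem:P} and the strong maximum principle give $P<0$ throughout the ring. A zero of $Q$ in the ring would be a local maximum, which Lemma~\ref{lem:Q} excludes.

\emph{Step 3: strictness on $\partial D$.}
Suppose $P=Q=0$ at some $x_0\in\partial D$. Write $\Gamma=E+\beta=v^2+\kappa$ at this point, so that $|T|^2=\Gamma T_1$ and $0\le T_1\le\Gamma$. Let a prime denote $v^{-1}\partial_n$, taken from the indicated side. Lemma~\ref{lem:P} and Hopf's lemma in $D$ give $P'_{\rm in}<0$. Since $n$ points into $D$, the weak inequalities give
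\begin{equation}\label{eq:sign}
P'_{\rm out}\ge0,\qquad Q'_{\rm out}\ge0 .
\end{equation}
The tangential derivative of $T$ and the gradient of $E$ do not jump. The function $f$ jumps by $\beta$. Thus \eqref{eq:rules} gives $T'_{\rm out}-T'_{\rm in}=\beta\bar T/v^2$, and
\begin{equation}\label{eq:jump}
P'_{\rm out}-P'_{\rm in}=\frac{\beta}{v^2}\Re\bigl((2T-\Gamma)T\bigr)=\frac{\beta}{v^2}\,T_1(4T_1-3\Gamma).
\end{equation}
If $T_1\le\frac34\Gamma$, then $P'_{\rm out}<0$, contrary to \eqref{eq:sign}.

Suppose $\frac34\Gamma\le T_1\le\Gamma$. From \eqref{eq:P} and \eqref{eq:Q},
\[
Q'_{\rm out}-P'_{\rm out}=-\beta(3T_1-2E-\beta).
\]
Consequently
\[
\beta^{-1}Q'_{\rm out}<\frac{T_1(4T_1-3\Gamma)}{v^2}-3T_1+2E+\beta .
\]
The right side is convex in $T_1$. At $T_1=\frac34\Gamma$ it equals $-\frac14E-\frac54\beta<0$. At $T_1=\Gamma$ it equals $\kappa^2/v^2-1$, which is negative by \eqref{eq:Epos} and $\kappa\le1$. Hence $Q'_{\rm out}<0$, again contradicting \eqref{eq:sign}. So $u$ is admissible.
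\end{proof}

\section{Continuation to optimal sets}\label{sec:cont}

\subsection{Solutions of large amplitude}

\begin{lemma}[Large solutions are admissible]\label{lem:large}
Let $u_k$ be solutions on regular domains $\Omega_k\to\Omega$, with $\Omega$ regular. If $M_k=\max u_k\to\infty$, then $u_k$ is admissible for all large $k$.
\end{lemma}

\begin{proof}
It suffices to argue along subsequences. By elliptic estimates, $u_k/M_k\to\phi$ in $C^1$, where $\phi\ge0$, $\max\phi=1$ and $|\Delta\phi|\le\phi$. The strong maximum principle gives $\phi>0$. Every compact subset of $\Omega$ therefore lies in $\{u_k>1\}$ for large $k$, and the convergence is smooth there. Thus $\phi$ is the first Dirichlet eigenfunction, and $D^2\log\phi$ is negative definite \cite{BL,CF}.

Apply Lemma~\ref{lem:reg}(ii) to $u_k/M_k$. In a fixed boundary strip, for some $C>0$,
\[
v_k\ge M_k/C,\qquad E_k\ge M_k^2/C,\qquad M_k/C\le T_1\le|T|\le CM_k .
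\]
For a small fixed $\varepsilon>0$, it follows that $|T|^2<E_kT_1/u_k$ on $\{0<u_k\le\varepsilon M_k\}$. This gives $P<0$ there, and $Q<0$ where $u_k\le1$. On the rest of the domain, strict log-concavity follows from smooth convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} under (ii)]
Let $\delta_k\to\delta'\in[\delta,|\Omega|)$. Changing an optimal set on a set of small area shows that $\limsup\Lambda_{\delta_k}\le\Lambda_{\delta'}$. The optimal eigenfunctions, normalised to have maximum one, converge in $C^1$ along a subsequence. The limit, paired with a bathtub set of area $\delta'$, has Rayleigh quotient at most $\liminf\Lambda_{\delta_k}$. Hence $\Lambda_{\delta_k}\to\Lambda_{\delta'}$, and the limit is an optimal eigenfunction. Its level sets are null and its distribution function is strictly decreasing, so the bathtub levels also converge.

By uniqueness, the normalised solutions on $\sqrt{\Lambda_{\delta'}}\,\Omega$ therefore form a continuous path for $\delta'\in[\delta,|\Omega|)$. As $\delta'\to|\Omega|$, these domains converge and $|\{u\le1\}|\to0$. The $C^1$ estimate then forces $\max u\to\infty$. By Lemma~\ref{lem:large}, the path contains admissible solutions. By Theorem~\ref{thm:persistence}, all its members are admissible.
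\end{proof}

\subsection{Domains with two axes of symmetry}

Put the origin at the intersection of the axes, and let $G$ be the group generated by the two reflections. If $G$ is infinite, $\Omega$ is a disc, and we choose two perpendicular axes instead. Thus $G$ is a finite dihedral group. It contains a rotation by $2\pi/l$ for some $l\ge2$.

Let $\Omega_\rho$, $\rho>0$, be a smooth family of regular $G$-invariant domains whose support functions satisfy $\partial_\rho h_\rho>0$. Let $\mathcal S$ be the set of pairs $(\rho,u)$ with $u$ a solution on $\Omega_\rho$.

\begin{lemma}[Symmetry and compactness]\label{lem:sym}
If $(\rho,u)\in\mathcal S$, then $u$ is $G$-invariant. If $\{x_1=0\}$ is an axis, then $\partial_1u<0$ on $\overline{\Omega_\rho}\cap\{x_1>0\}$. A subset of $\mathcal S$ on which $\rho$ and $u(0)$ are bounded is relatively compact in $\mathcal S$.
\end{lemma}

\begin{proof}
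The first two statements follow by moving planes \cite{GNN}. The jump of $f$ causes no difficulty. The function $f(s)+s$ is nondecreasing, so the difference of two ordered solutions is a supersolution of $-\Delta+1$. The strong maximum principle and Hopf's lemma apply to this difference. Moreover, $u\in C^1$ and $\partial_1u<0$ on $\partial\Omega_\rho\cap\{x_1>0\}$, which starts the method and controls it near the boundary.

For compactness, note that a solution exists only if the first Dirichlet eigenvalue of $\Omega_\rho$ is at most $\kappa$. In the families used below $\Omega_\rho$ shrinks to a point as $\rho\to0$, and we assume this, so $\rho$ is bounded away from zero. Elliptic estimates give a $C^1$ limit $u$ with $u(0)\ge1$. On $\{x_1>0\}$, the inequalities
\[
-\partial_1u\ge0,\qquad (-\Delta+1)(-\partial_1u)\ge0
\]
pass to the limit in distributions. Hence $\partial_1u<0$ there. So $\{u=1\}$ is null, and $u$ is a solution.
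\end{proof}

In particular, the origin is the only critical point. By Lemma~\ref{lem:reg}, $\partial D$ is smooth. The linearised operator is
\[
L=-\Delta-f'(u),\qquad f'(u)=m_D\,dx+\beta v^{-1}\mathcal H^1|_{\partial D}.
\]

\beg{lemma}\end{document}
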